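\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hessian metrics with parallel derivative:\\ a short proof of the Jordan correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a Hessian pseudo-metric with flat connection $\nabla$ and Levi-Civita connection $\hat\nabla$. Hildebrand proved that the solutions of $\hat\nabla\nabla g = 0$ are locally classified by metrised Jordan algebras. We give a short proof in which the Jordan identity is the only fact about Jordan algebras that is used. The equation is written as a first order system given by vector fields on the space of metrised commutative algebras. Their flows preserve isomorphism classes, and their brackets vanish exactly at the Jordan algebras. The whole classification then follows from one ordinary differential equation.
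\end{abstract}

\section{Introduction}

Jordan algebras often appear in geometry as a multiplication on a tangent space. The classical instance is the theorem of Koecher and Vinberg, which recovers a symmetric cone from a Euclidean Jordan algebra \cite{Vinberg60}, \cite[Chapter III]{FK94}. Hildebrand \cite{H13} found an instance which requires neither convexity, nor semi-simplicity, nor a unit element. He considered Hessian pseudo-metrics $g = \nabla^2F$ whose derivative $\nabla g$ is parallel for the Levi-Civita connection $\hat\nabla$. His main theorem \cite[Theorem 3.9]{H13} states that, up to local isomorphism, they correspond bijectively to the isomorphism classes of metrised Jordan algebras.

The proof in \cite{H13} treats the two directions by different methods. The Jordan identity is extracted from a twelve-term expression for the fifth derivative of $F$. For the converse, a potential is written down as a power series. Its gradient is summed by means of power-associativity, the equation is checked at the origin by computing four derivatives, and it is carried to other points by a family of affine vector fields. Further lemmas show that the algebra does not depend on the base point and that the two constructions are mutually inverse.

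In this note we prove the same theorem in full generality (Theorem \ref{main}) without constructing a potential. We take the metrised algebra itself as the unknown function. It obeys a first order system, whose integrability condition is found by one commutator calculation (Lemma \ref{bracket}). That calculation serves both directions. The condition holds only on the set of Jordan algebras, but the system moves an algebra only by changes of basis (Lemma \ref{orbit}), and so it never leaves this set. Besides linear algebra and the Poincar\'e lemma, we need only existence, uniqueness, and analytic dependence on parameters for ordinary differential equations (ODEs). The power series plays no part in the proof, and we deduce it afterwards (Corollary \ref{series}).

Several ideas come from earlier work. Uniqueness along rays and the comparison of algebras by parallel transport are already in \cite[Lemmas 3.4, 3.6]{H13}. Sokolov and Svinolupov \cite{SS95}, see also \cite[Section 7]{Sokolov17}, studied parallel deformations of a flat connection, without a metric, as a first order system for structure constants. Their admissible initial values form a class that contains the Jordan algebras, and system \eqref{system} below is a metric version of theirs. Deriving the Jordan identity from an invariant form and the commutators of multiplication operators is a classical step in the Koecher--Vinberg theorem \cite[Section III.3]{FK94}. The integration in Lemma \ref{integration} is the usual radial proof of the Frobenius theorem. Our contribution is to combine these ideas so that they replace the explicit construction, and all the steps are proved below. Related results are the description of graph immersions with parallel cubic form by means of quasi-inverses \cite{Hgraph}, and the Cartan--Ambrose--Hicks theorems of Satoh \cite{Satoh26}, which address local equivalence for general statistical manifolds.

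\section{Notations and preliminaries}

A {\it Hessian manifold} is a connected manifold with a flat torsion-free connection $\nabla$ and a pseudo-metric $g$, of any signature, which locally has the form $\nabla^2F$. We assume only that the potentials $F$ are $C^4$ in affine charts. A {\it local isomorphism} of Hessian manifolds is a diffeomorphism between non-empty open subsets which preserves $\nabla$ and $g$.

\begin{definition}
A {\it metrised commutative algebra} is a finite-dimensional real vector space with a commutative bilinear product $\bullet$ and a non-degenerate symmetric bilinear form $\sigma$ for which all operators $L_u: v \mapsto u \bullet v$ are self-adjoint. It is a {\it metrised Jordan algebra} if $[L_w,L_{w^2}] = 0$ for all $w$, where $w^2 = w \bullet w$. Isomorphisms are required to preserve both $\bullet$ and $\sigma$.
\end{definition}

Fix a finite-dimensional real vector space $V$. Let $W$ be the vector space of pairs $m = (\sigma,C)$ of a symmetric bilinear and a symmetric trilinear form on $V$, and let $\mathcal M \subset W$ be the open subset where $\sigma$ is non-degenerate. The relation
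\[ \sigma(u \bullet v,w) = C(u,v,w) \]
identifies $\mathcal M$ with the set of metrised commutative algebras on $V$. We write $L_u(m)$ when the algebra has to be specified.

An element $a \in GL(V)$ acts on $k$-linear forms, and hence on $W$, by $a_*T = T(a^{-1}\cdot,\dots,a^{-1}\cdot)$. The orbits in $\mathcal M$ are the isomorphism classes. The derivative of this action is the Lie algebra representation
\[ (B \cdot T)(v_1,\dots,v_k) = -\sum_{i=1}^k T(v_1,\dots,Bv_i,\dots,v_k), \qquad B \in \mathfrak{gl}(V). \]

On an open set $U \subset V$, the symbol $\nabla_u$ denotes the ordinary derivative in the direction $u$. A Hessian pseudo-metric $g$ on $U$ defines a map
\[ m_g = (g,-\tfrac12\nabla g): U \to \mathcal M. \]
Since $\nabla g$ is totally symmetric, the Christoffel symbols of the first kind are the components of $\frac12\nabla g$. Thus $\hat\nabla_uv = \nabla_uv - L_u(m_g)v$ for vector fields $v$, and
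\begin{equation} \label{covariant}
\hat\nabla_uT = \nabla_uT - L_u(m_g) \cdot T
\end{equation}
for covariant tensor fields $T$. In particular, the product of $m_g(y)$ is the difference tensor $K = \nabla - \hat\nabla$ at $y$. So every tangent space of a Hessian manifold is a metrised commutative algebra, with product $K$ and form $g$, independently of the affine chart.

\section{Parallel third derivative}

For $u \in V$ define a vector field on $\mathcal M$ by
\[ Y_u(m) = L_u(m) \cdot m. \]
It is linear in $u$ and rational in $m$. We denote its derivative with respect to $m$ by $Y_u'(m): W \to W$. Consider the following system for a map $m: U \to \mathcal M$:
\begin{equation} \label{system}
\nabla_um = Y_u(m) \qquad \mbox{for all } u \in V.
\end{equation}

\begin{lemma} \label{reformulation}
The $C^1$ solutions of \eqref{system} are exactly the maps $m_g$, where $g$ is a Hessian pseudo-metric on $U$ with $\hat\nabla\nabla g = 0$.
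\end{lemma}

\begin{proof}
For $m = (g,C)$ the first component of \eqref{system} reads $\nabla g = -2C$. Hence for a $C^1$ solution $\nabla g$ is $C^1$ and totally symmetric. By the Poincar\'e lemma, applied twice, $g$ is locally the Hessian of a $C^4$ function, and $m = m_g$. For a map of the form $m_g$, system \eqref{system} says by \eqref{covariant} that $\hat\nabla g = 0$ and $\hat\nabla\nabla g = 0$. The first of these conditions always holds.
\end{proof}

The integrability of \eqref{system} is governed by the brackets $[Y_u,Y_v] = Y_v'Y_u - Y_u'Y_v$.

\begin{lemma} \label{bracket}
A point $m \in \mathcal M$ is a metrised Jordan algebra if and only if $[Y_u,Y_v](m) = 0$ for all $u,v \in V$.
\end{lemma}

\begin{proof}
For $a \in GL(V)$ we have $L_{av}(a_*m) = aL_v(m)a^{-1}$, and therefore $Y_{av}(a_*m) = a_*Y_v(m)$. Differentiating at $a = I$ in the direction $B$ gives
\begin{equation} \label{equivariance}
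Y_{Bv}(m) + Y_v'(m)(B \cdot m) = B \cdot Y_v(m).
\end{equation}
With $B = L_u = L_u(m)$ this becomes $Y_v'(m)Y_u(m) = L_u \cdot (L_v \cdot m) - Y_{u \bullet v}(m)$. The last term is symmetric in $u,v$, so
\[ [Y_u,Y_v](m) = D \cdot m, \qquad D = [L_u,L_v]. \]
Let $m = (\sigma,C)$. A commutator of self-adjoint operators is skew-adjoint, so $D \cdot \sigma = 0$. The symmetric form $D \cdot C$ is determined by its values on the diagonal, and by self-adjointness
\begin{align*}
-\tfrac13(D \cdot C)(w,w,w) &= \sigma(w^2,u \bullet (v \bullet w)) - \sigma(w^2,v \bullet (u \bullet w)) \\
&= \sigma(w \bullet (w^2 \bullet u),v) - \sigma(w^2 \bullet (w \bullet u),v).
\end{align*}
As $\sigma$ is non-degenerate, this vanishes for all $u,v,w$ if and only if $[L_w,L_{w^2}] = 0$ for all $w$.
\end{proof}

\begin{lemma} \label{orbit}
Let $x \in V$. Every integral curve $\mu: [0,1] \to \mathcal M$ of $Y_x$ stays in one isomorphism class.
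\end{lemma}

\begin{proof}
Put $B(t) = L_x(\mu(t))$ and let $a: [0,1] \to GL(V)$ solve the linear ODE $\dot a = B(t)a$, $a(0) = I$. Both $\mu(t)$ and $a(t)_*\mu(0)$ solve the linear ODE $\dot\nu = B(t) \cdot \nu$ with initial value $\mu(0)$. Hence they are equal.
\end{proof}

We now integrate \eqref{system} along rays. Given $m_0 \in \mathcal M$, define $\mu(t,x)$ by
\begin{equation} \label{radial}
\partial_t\mu = Y_x(\mu), \qquad \mu(0,x) = m_0.
\end{equation}
For the parameter value $x = 0$ the solution is constant. Hence $\mu$ is defined and analytic for $t \in [0,1]$ and $x$ in some ball around $0 \in V$.

\begin{lemma} \label{integration}
System \eqref{system} has a $C^1$ solution near $0$ with $m(0) = m_0$ if and only if $m_0$ is a metrised Jordan algebra. Every such solution is given near $0$ by $m(x) = \mu(1,x)$.
\end{lemma}

\begin{proof}
Let $m$ be a solution. For small $x$ the curve $t \mapsto m(tx)$ solves \eqref{radial}. Thus $m(x) = \mu(1,x)$, and $m$ is analytic near $0$. Differentiating \eqref{system} gives $\nabla_u\nabla_vm = Y_v'(m)Y_u(m)$. The left-hand side is symmetric in $u,v$, so $m_0$ is Jordan by Lemma \ref{bracket}.

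Conversely, let $m_0$ be Jordan. By Lemma \ref{orbit} every $\mu(t,x)$ is Jordan, and by Lemma \ref{bracket} we have $Y_u'Y_x = Y_x'Y_u$ at these points. Fix $u$ and $x$, and put
\[ Z(t) = \nabla_u\mu - tY_u(\mu), \]
where $\nabla_u$ acts on the variable $x$. Differentiating \eqref{radial} with respect to $x$ gives $\partial_t\nabla_u\mu = Y_u(\mu) + Y_x'(\mu)\nabla_u\mu$. Therefore
\[ \dot Z = Y_x'(\mu)\nabla_u\mu - tY_u'(\mu)Y_x(\mu) = Y_x'(\mu)Z. \]
This ODE is linear and $Z(0) = 0$. Hence $Z(1) = 0$, which is \eqref{system} for the map $\mu(1,\cdot)$. Finally, $\mu(1,0) = m_0$.
\end{proof}

The classification follows.

\begin{theorem}[Hildebrand] \label{main}
On a Hessian manifold with $\hat\nabla\nabla g = 0$, the tangent spaces with product $K$ and form $g$ are mutually isomorphic metrised Jordan algebras. This assignment is a bijection from the classes of such manifolds under local isomorphism to the isomorphism classes of metrised Jordan algebras.
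\end{theorem}

\begin{proof}
Take an affine chart centred at an arbitrary point. By Lemmas \ref{reformulation} and \ref{integration}, the algebra $m_0 = m_g(0)$ is Jordan and $m_g(x) = \mu(1,x)$ near $0$. By Lemma \ref{orbit} the isomorphism class of the algebra is locally constant, and by connectedness it is constant. A local isomorphism preserves $g$ and $K$, so locally isomorphic manifolds give the same class.

Every metrised Jordan algebra $m_0$ occurs. Indeed, by Lemmas \ref{integration} and \ref{reformulation} the map $\mu(1,\cdot)$ equals $m_g$ for a Hessian pseudo-metric $g$ on a ball, with $\hat\nabla\nabla g = 0$ and $m_g(0) = m_0$.

Finally, let $y,\tilde y$ be points of two such manifolds, and let $\phi$ be an isomorphism from the algebra at $y$ to the algebra at $\tilde y$. Let $V$ be the tangent space at $\tilde y$. Choose affine charts with values in $V$, centred at $y$ and $\tilde y$, whose differentials at these points are $\phi$ and $I$. In these charts $m_g(0) = m_{\tilde g}(0)$, so $g = \tilde g$ near $0$ by Lemma \ref{integration}. The two charts thus define a local isomorphism taking $y$ to $\tilde y$.
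\end{proof}

The proof also shows that $g$, and hence every potential, is analytic in affine charts. Moreover, if two of these manifolds are locally isomorphic, then they are so around any prescribed pair of points. In particular, local isomorphism is an equivalence relation on them.

\section{The Hessian potential}

The proof of Theorem \ref{main} is complete. The applications in \cite[Section 5]{H13} also use an explicit formula for the potential, so we show how it follows from \eqref{system}. The affine vector field $X$ below is taken from \cite[Lemma 3.5]{H13}.

\begin{corollary} \label{series}
Let $g = F''$ satisfy $\hat\nabla\nabla g = 0$ on a ball around $0 \in V$, with $F(0) = 0$ and $F'(0) = 0$. Let $\sigma$ and $L$ refer to the algebra $m_g(0)$, and put $x^k = L_x^{k-1}x$. Then near $0$
\[ F(x) = \sum_{k=2}^{\infty} \frac{(-1)^k}{k}\sigma(x,x^{k-1}). \]
\end{corollary}

\begin{proof}
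Write $m = m_g$ and fix $w \in V$. Put $B = L_w$, $X(x) = w + Bx$, and $E = \nabla_Xm - B \cdot m$. By \eqref{system} we have $E(0) = 0$, and by \eqref{system} and \eqref{equivariance}
\[ \nabla_uE = Y_u'(m)\nabla_Xm + Y_{Bu}(m) - B \cdot Y_u(m) = Y_u'(m)E. \]
This is a linear ODE along each ray, so $E = 0$. The first component of $E$ is the form $(u,v) \mapsto F'''(X,u,v) + F''(Bu,v) + F''(u,Bv)$, which is the Hessian of the function $\nabla_XF$. This function is therefore affine. At $0$ it has value $0$ and derivative $\sigma(\cdot,w)$. Since $X(x) = (I + L_x)w$, we obtain
\[ F'(x)\big((I + L_x)w\big) = \sigma(x,w) \qquad \mbox{for all } w \in V. \]
For small $x$ it follows that
\[ \frac{d}{dt}F(tx) = \sigma\big(tx,(I + tL_x)^{-1}x\big) = \sum_{k=2}^{\infty} (-1)^kt^{k-1}\sigma(x,x^{k-1}), \]
with uniform convergence for $t \in [0,1]$. Integration over this interval gives the formula.
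\end{proof}

\end{document}
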